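# Definably amenable NIP groups from three shattering arguments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of all five main theorems of Chernikov and Simon on definably amenable NIP groups, in languages of any cardinality. These include the equivalence of definable amenability with the existence of a small orbit, the coincidence of the notions of genericity, and the Ellis group conjecture. The proofs rest on three elementary lemmas, each proved by producing too many patterns for a family of finite VC-dimension.

## 1. The theorem and its earlier proofs

Let $T$ be a complete NIP theory in a language $L$. Let $\mathcal U$ be a $\kappa$-saturated, strongly $\kappa$-homogeneous model, where $\kappa>|T|$ is a strong limit cardinal. *Small* means of size less than $\kappa$. Let $G=G(\mathcal U)$ be a definable group. After naming parameters, we assume it is $\emptyset$-definable.

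The group acts by left translation on the space $S=S_G(\mathcal U)$ of global types. A definable $D\subseteq G$ determines a clopen set $[D]\subseteq S$. A *subflow* is a nonempty closed invariant set, and a type is *almost periodic* if it lies in a minimal subflow. A *measure* is a finitely additive probability measure on the definable subsets of $G$, or equivalently a regular Borel probability measure on $S$. The group is *definably amenable* if it has a $G$-invariant measure.

A definable set $D\subseteq G$

- is *generic* if finitely many translates of it cover $G$;
- is *weakly generic* if $D\cup E$ is generic for some non-generic definable $E$;
- *$G$-divides* if there are $k$ and $(g_i)_{i<\omega}$ such that any $k$ of the sets $g_iD$ have empty intersection;
- is *f-generic* if, for every small model $M$ over which $D$ is defined, no translate of $D$ forks over $M$. (The proof will show that "every" can be replaced by "some".)

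A type is generic, or f-generic, if all its members are.

Let $\pi:G\to K=G/G^{00}$ be the quotient map and $h$ the Haar probability measure on $K$. For a type $p$ fixed by $G^{00}$, put
$$A_{D,p}=\{\pi(g):D\in gp\},\qquad \mu_p(D)=h(A_{D,p}).$$
Lemma 2 will show that $A_{D,p}$ is Borel.

**Theorem** (Chernikov–Simon [CS, Theorems 1.1–1.5 and 3.12]).

**A.** *The following are equivalent: $G$ is definably amenable; some measure has a small orbit; some type has a small orbit; some type has an orbit of size at most $2^{|T|}$.*

*Suppose from here on that $G$ is definably amenable.*

**B.** *For a definable $D\subseteq G$, the following are equivalent:*

1. *$D$ does not $G$-divide;*
2. *$D$ is weakly generic;*
3. *$\mu(D)>0$ for some $G$-invariant measure $\mu$;*
4. *$D$ is f-generic.*

*A type $p\in S$ is f-generic iff it has a small orbit iff $\operatorname{Stab}(p)=G^{00}$.*

**C.** *The ergodic measures are exactly the $\mu_p$ with $p$ f-generic. Their supports are exactly the minimal subflows, and each minimal subflow carries only one invariant measure.*

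**D.** *There is a unique invariant measure iff there is a unique minimal subflow iff there is a generic type. In that case, the f-generic sets are the generic sets, and the f-generic types are the almost periodic types.*

**E.** *Let $M$ be a small model, $\mathcal M$ a minimal $G(M)$-subflow of $S_G(M^{\rm ext})$, and $u\in\mathcal M$ an idempotent. Then the natural map $u\mathcal M\to G/G^{00}$ is an isomorphism.*

### Earlier proofs

The proofs in [CS] rely on several substantial results. The table lists them, together with what replaces them here.

| Part | Used in [CS] | Used here |
|---|---|---|
| A | Strict Morley sequences and Kim's lemma [CK]; Borel definability of invariant types [HP] | Lemmas 1 and 2 |
| B | Forking equals dividing [CK]; the $(p,q)$-theorem [AK, Ma] | Lemmas 1 and 3 |
| C, D | Countable reducts; measurability of analytic sets; Rosenthal compacta [S2]; the converse to Krein–Milman | A continuous function on $K^n$ attains its infimum |
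| E | Shelah's theorem on $M^{\rm ext}$; preservation of $G^{00}$ and amenability in $M^{\rm ext}$ [CPS] | Lemma 2 again |

Later work proves more general statements, also with substantial tools.

Stonestrom [St] showed that the existence of an f-generic type already implies definable amenability, again using [CK]. He also records that the reduction to countable languages in [HP] had a gap, later repaired by Krupiński and Pillay.

Hoffmann and Krupiński [HK1, HK2] recover C and E from results on general tame flows. They use the theorem that Ellis groups of tame flows are Hausdorff [CGK, BZ], which rests on Glasner's structure theorem [G]. Their deduction of E also uses [CPS].

Chernikov [C] showed that A fails without NIP.

### What is new

The contribution is the proof. It uses none of the results in the middle column of the table, no lemma of [CS], and no structure theory of tame flows. It never passes to a countable language. I do not reprove the generalizations just mentioned.

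The new ingredients, to my knowledge, are the proofs of Lemmas 1, 2, 3 and 7, and the use of Lemma 1 to make a type invariant while keeping its orbit small. Arguments adapted from earlier work are credited where they occur and are written out in full.

## 2. Background

Besides basic model theory and measure theory, we use the following standard facts. The elementary properties of the semigroup in part E are recalled in §7.

**(F1) The compact quotient** ([Sh]; [S1, Chapter 8]). There is a smallest type-definable subgroup $G^{00}$ of small index. It is normal, and $K$ is a compact Hausdorff group of size at most $2^{|T|}$. For every small model $M$, the map $\pi$ factors through a continuous map $S_G(M)\to K$.

Consequently $\pi$ extends continuously to $S$, with $\pi(gp)=\pi(g)\pi(p)$. Also, $\pi(Z)$ is closed whenever $Z\subseteq G$ is type-definable, even in a $\kappa$-saturated expansion of $\mathcal U$. Indeed, the $L$-types over $M$ of the elements of $Z$ form a compact set.

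**(F2) NIP and Sauer–Shelah** ([S1, Chapters 2 and 6]). The instances of a formula $\varphi(x,y)$ form a family of finite VC-dimension. The number of consistent truth patterns of $n$ instances is bounded by a polynomial in $n$. The number of alternations of an instance along an indiscernible sequence is bounded in terms of $\varphi$.

**(F3) The finite VC theorem** ([VC]; [S1, Chapter 6]). For all $d$ and $\varepsilon>0$ there is $n$ with the following property. Let $\mathcal F$ be a set family of VC-dimension at most $d$, and let $\lambda$ be a finitely supported probability measure on its ground set. Then there are $x_1,\dots,x_n\in\operatorname{supp}\lambda$, not necessarily distinct, with
$$\left|\lambda(F)-\tfrac1n|\{i:x_i\in F\}|\right|\le\varepsilon\qquad\text{for all }F\in\mathcal F.$$

A global type is *$N$-invariant* if it is fixed by $\operatorname{Aut}(\mathcal U/N)$. An *$M$-conjugate* of a type is its image under an element of $\operatorname{Aut}(\mathcal U/M)$. Throughout, we write
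$$X=\{p\in S: gp=p\text{ for all }g\in G^{00}\}.$$
This set is closed, and it is $G$-invariant because $G^{00}$ is normal.

## 3. Three lemmas

The first lemma finds an invariant type among the limits of a few conjugates of a given type. Without the bound on the number of conjugates, it follows from [CK]. The bound is what will preserve small orbits. The proof was suggested by Keisler's construction of smooth measures [Ke].

**Lemma 1.** *Let $p\in S$ and let $M$ be a small model. There is a set $P$ of at most $|T|$ many $M$-conjugates of $p$ whose closure contains a type invariant over some small model $N\supseteq M$.*

*Proof.* Fix $L$-formulas $\varphi_1(x,y_1),\dots,\varphi_m(x,y_m)$, with repetitions allowed. We claim that there are a finite parameter set $B$ and a finite set $Q$ of $M$-conjugates of $p$ such that:

> $(*)$ Whenever $b_j\equiv_{MB}b'_j$ for each $j\le m$, some $r\in Q$ contains $\bigwedge_j\big(\varphi_j(x,b_j)\leftrightarrow\varphi_j(x,b'_j)\big)$.

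Suppose not. We construct a set $\Delta_n$, consisting of at most $n$ instances of each $\varphi_j$, and a set $Q_n$ of $2^n$ conjugates of $p$ with pairwise different truth patterns on $\Delta_n$. For large $n$ this contradicts (F2).

Start with $\Delta_0=\emptyset$ and $Q_0=\{p\}$. Given $\Delta_n$ and $Q_n$, let $B$ be the set of parameters of $\Delta_n$. Take $b_j,b'_j$ witnessing that $(*)$ fails for $B$ and $Q_n$. Choose $\sigma_j\in\operatorname{Aut}(\mathcal U/MB)$ with $\sigma_j(b'_j)=b_j$.

For each $r\in Q_n$ there is $j$ such that $r$ contains exactly one of $\varphi_j(x,b_j)$ and $\varphi_j(x,b'_j)$. Put $r^*=\sigma_j(r)$. Then $r^*$ agrees with $r$ on $\Delta_n$ and disagrees with it on $\varphi_j(x,b_j)$. So we can take
$$\Delta_{n+1}=\Delta_n\cup\{\varphi_j(x,b_j):j\le m\},\qquad Q_{n+1}=Q_n\cup\{r^*:r\in Q_n\}.$$
This proves the claim.

There are $|T|$ finite lists of formulas. Let $P$ be the union of the corresponding sets $Q$, and let $N$ be a small model containing $M$ and the corresponding sets $B$. By $(*)$ and compactness, some type in $\overline P$ contains $\varphi(x,b)\leftrightarrow\varphi(x,b')$ for all $\varphi$ and all $b\equiv_Nb'$. This type is $N$-invariant. ∎

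A subset of $K$ is *constructible* if it is a finite Boolean combination of closed sets. Such a set is Borel. Its boundary is nowhere dense, since it lies in a finite union of boundaries of closed sets.

The second lemma replaces Borel definability [HP] and [CS, Proposition 5.1]. Its proof is a finite relative of the constructions of independent sequences in [S2]. In this lemma, "definable" and "type" may refer to any $\kappa$-saturated expansion of $\mathcal U$, NIP or not, while $K$ and $\pi$ remain those of $T$. This generality is needed only in §7.

**Lemma 2.** *Let $D\subseteq G$ be a definable set whose left translates have VC-dimension at most $d$. Let $p$ be a global type on $G$ such that the truth of "$D\in gp$" depends only on $\pi(g)$. Then $A=\{\pi(g):D\in gp\}$ is constructible.*

*Proof.* We choose $b_1,\dots,b_{d+1}\in G$ in turn. Suppose $b_1,\dots,b_i$ have been chosen. For $w\in\{0,1\}^i$, put
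$$Z_w=\{g\in G:\text{ for all }j\le i,\ gb_j\in D\iff w_j=1\},\qquad F_w=\pi(Z_w).$$
Each $F_w$ is closed by (F1), and $F_\emptyset=K$.

For each $w\in\{0,1\}^i$ and $k\in F_w$, pick $g_{w,k}\in Z_w$ with $\pi(g_{w,k})=k$. These elements form a small set. Let $b_{i+1}$ realize $p$ over them and the parameters of $D$. Then $g_{w,k}b_{i+1}\in D$ iff $k\in A$. Hence
$$F_w\cap A\subseteq F_{w1},\qquad F_w\setminus A\subseteq F_{w0}.\tag{1}$$

We claim that
$$K\setminus A=\bigcup_{|w|\le d}(F_w\setminus F_{w1}).$$
The right side misses $A$ by (1). Suppose some $k\notin A$ lies outside the right side. For $|w|\le d$, if $k\in F_w$, then $k\in F_{w1}$ by assumption and $k\in F_{w0}$ by (1). By induction, $k\in F_w$ for every $w$ of length $d+1$. So all these $Z_w$ are nonempty, and the translates of $D$ shatter $b_1,\dots,b_{d+1}$. This is a contradiction. ∎

The third lemma is the consequence of the Alon–Kleitman–Matoušek $(p,q)$-theorem that is used in [CS]. We prove it directly, without fractional Helly theorems, linear programming duality or $\varepsilon$-nets.

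**Lemma 3.** *If $D$ does not $G$-divide, there are $p_1,\dots,p_n\in S$ such that every translate of $D$ belongs to some $p_i$.*

*Proof.* Otherwise the sets $\{g:gD\notin p\}$, for $p\in S$, have the finite intersection property. Let $\mathcal W$ be an ultrafilter on $G$ containing them all.

Say that a property holds for *almost all* $(g_1,\dots,g_m)$ if for $\mathcal W$-most $g_1$, for $\mathcal W$-most $g_2$, and so on in this order, it holds. This defines an ultrafilter on $G^m$. Variables that do not occur in the property can be inserted or deleted without changing the meaning.

By (F2), choose $k$ such that no $k$ translates of $D$ realize all $2^k$ truth patterns. Suppose $g_1D\cap\dots\cap g_kD=\emptyset$ for almost all $k$-tuples. Then, for every $m$, almost all $m$-tuples give translates any $k$ of which have empty intersection. By saturation $D$ would $G$-divide. So there is a function $t:G^k\to S$ with
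$$t(g_1,\dots,g_k)\in[g_1D]\cap\dots\cap[g_kD]\quad\text{for almost all }(g_1,\dots,g_k).$$

Let $I\subseteq\{1,\dots,2k\}$ have size $k$, and write $g_I$ for the corresponding subtuple, in increasing order of indices. We claim that, for each $j\le2k$, almost all $(g_1,\dots,g_{2k})$ satisfy
$$g_jD\in t(g_I)\iff j\in I.\tag{2}$$
For $j\in I$ this is the choice of $t$. For $j\notin I$, write $g_I=(\bar a,\bar c)$, where $\bar a$ lists the coordinates before $j$ and $\bar c$ those after $j$. Fix $\bar a$, and let $q\in S$ be the ultralimit of $t(\bar a,\bar c)$ over $\bar c$. (If $\bar c$ is empty, $q=t(\bar a)$.) For $\mathcal W$-most $g_j$ we have $g_jD\notin q$. For each such $g_j$ we have $g_jD\notin t(\bar a,\bar c)$ for almost all $\bar c$. This proves the claim.

Choose one tuple satisfying (2) for all $I$ and $j$. Every subset of $\{1,\dots,k\}$ is the trace of some $I$. Hence $g_1D,\dots,g_kD$ realize all $2^k$ patterns, a contradiction. ∎

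## 4. Small orbits: proof of A

**Proposition 4.** *Suppose $p\in S$ has a small orbit.*

*(a) For every small model $M$ there are a small model $N\supseteq M$ and a type $q\in X$ such that $q|_M=p|_M$ and every translate of $q$ is $N$-invariant.*

*(b) $\operatorname{Stab}(p)=G^{00}$.*

*Proof.* (a) Take $P$, $N$ and an $N$-invariant $q\in\overline P$ from Lemma 1. All members of $P$ extend $p|_M$, so $q$ does too. The subgroup $\bigcap_{r\in P}\operatorname{Stab}(r)$ has index at most $|Gp|^{|T|}<\kappa$, and it fixes $\overline P$ pointwise. Thus $q$ has a small orbit. Enlarge $N$ so that $Gq=G(N)q$. Every translate of $q$ is now $N$-invariant.

As in [HP], we check that
$$\operatorname{Stab}(q)=\{a^{-1}b:a,b\in G,\ a\equiv_Nb\}.$$
If $\sigma\in\operatorname{Aut}(\mathcal U/N)$ sends $a$ to $b$, then $aq=\sigma(aq)=bq$. Conversely, suppose $gq=q$, and let $c$ realize $q$ over $N\cup\{g\}$. Then $gc\equiv_Nc$, and $g=a^{-1}b$ for $a=(gc)^{-1}$ and $b=c^{-1}$.

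So $\operatorname{Stab}(q)$ is type-definable and has small index. It therefore contains $G^{00}$.

(b) Let $g\in G^{00}$ and $D\in p$. Apply (a) with $M$ containing $g$ and the parameters of $D$. Then $D\in q$, so $gD\in q$, so $gD\in p$. Hence $gp=p$. Conversely, $gp=p$ implies $\pi(g)\pi(p)=\pi(p)$, so $g\in G^{00}$. ∎

Types in $X$ have orbits of size at most $|K|\le2^{|T|}$. Thus **$X$ is exactly the set of types with a small orbit**, and the last two conditions in A are equivalent.

**A type with a small orbit gives an invariant measure.** Let $p\in X$. By Lemma 2, the map $D\mapsto A_{D,p}$ is a Boolean homomorphism into the Borel subsets of $K$. It satisfies $A_{gD,p}=\pi(g)A_{D,p}$. So $\mu_p$ is a $G$-invariant measure. This construction comes from [HP]. If $\mu_p(D)>0$, then $D$ belongs to a translate of $p$, and therefore
$$\operatorname{supp}\mu_p\subseteq\overline{Gp}.\tag{3}$$

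**A measure with a small orbit gives a type with a small orbit.** We recall why the support of any measure $\mu$ is small (cf. [HP]). Fix a formula $\varphi(x,y)$ and a rational $\varepsilon>0$. On any finite set of instances of $\varphi$, the measure $\mu$ agrees with a finitely supported measure on $\operatorname{supp}\mu$: choose a point of the support in each cell of positive measure. By (F3), some $n=n(\varphi,\varepsilon)$ points of $\operatorname{supp}\mu$ meet all of those instances that have measure greater than $\varepsilon$. By compactness of $(\operatorname{supp}\mu)^n$, one $n$-tuple does this for all instances of $\varphi$.

Varying $\varphi$ and $\varepsilon$ gives a dense subset of $\operatorname{supp}\mu$ of size at most $|T|$. So $|\operatorname{supp}\mu|\le2^{2^{|T|}}$. For $p\in\operatorname{supp}\mu$ we have $gp\in\operatorname{supp}(g\mu)$, and hence
$$|Gp|\le|G\mu|\cdot2^{2^{|T|}}.$$

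An invariant measure has an orbit of size one, so this completes the proof of A. ∎

From now on $G$ is definably amenable, so $X\neq\emptyset$.

## 5. Generic sets: proof of B

**Lemma 5.** *Every minimal subflow of $S$ is contained in $X$.*

*Proof.* Since $X$ is closed and invariant, it suffices to show that every subflow $Y$ meets $X$. Suppose not. By compactness, $Y\subseteq[D]$ for a set of the form
$$D=\bigcup_{i\le m}(E_i\mathbin\triangle g_i^{-1}E_i),\qquad g_i\in G^{00},\quad E_i\text{ definable}.$$
Let $M$ be a small model containing the $g_i$ and the parameters of the $E_i$. Any type in $Y$ contains all translates of $D$. This property passes to $M$-conjugates and to limits. By Lemma 1, it holds for some $N$-invariant type $q$, with $N\supseteq M$ small.

Take $p\in X$ and let $a$ realize $p|_N$. Since $g_ip=p$, we have $g_ia\equiv_Na$. So $q$ contains none of the sets $a^{-1}E_i\mathbin\triangle(g_ia)^{-1}E_i$. But their union is $a^{-1}D$, which belongs to $q$. ∎

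We also use two elementary observations from [N].

*A definable set $D$ is generic iff $[D]$ meets every minimal subflow.* Indeed, by compactness, $D$ is non-generic iff the closed invariant set $S\setminus\bigcup_g[gD]$ is nonempty.

*It is weakly generic iff $[D]$ meets some minimal subflow.* If $D\cup E$ is generic and $E$ is not, some minimal subflow misses $[E]$, and it must meet $[D]$. Conversely, suppose $[D]$ meets a minimal subflow $Y$. By minimality and compactness, $Y\subseteq[FD]$ for some finite $F\subseteq G$. Then $E=G\setminus FD$ is not generic, while $D\cup E$ is.

**Proof of B.** We add a fifth condition to the list:

5. $[D]\cap X\neq\emptyset$.

*1 ⇒ 2.* We follow [CS], using Lemma 3. For some $n$, the tuples $(p_1,\dots,p_n)$ as in that lemma form a nonempty closed subset of $S^n$, invariant under the diagonal action. Choose a tuple in a minimal subflow of this set. The projections of a minimal flow are minimal, so each $p_i$ is almost periodic. One of them contains $D$.

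*2 ⇒ 3 and 2 ⇒ 5.* Let $[D]$ meet a minimal subflow $Y$. Lemma 5 gives $Y\subseteq X$, which proves 5. For $p\in Y$, the measure $\mu_p$ is supported on $Y$ by (3). Finitely many translates of $[D]$ cover $Y$, so $\mu_p(D)>0$.

*3 ⇒ 1.* If any $k$ of $g_1D,\dots,g_nD$ have empty intersection, then integrating the sum of their indicators gives
$$\mu(D)\le k/n\quad\text{for every invariant }\mu.\tag{4}$$
So a $G$-dividing set is null for every invariant measure.

*4 ⇒ 1.* Suppose $D$ $G$-divides, and let $M$ be any small model over which it is defined. By Ramsey's theorem and compactness, the witnessing sequence $(g_i)$ can be taken $M$-indiscernible. Then $g_0D$ divides over $M$.

*5 ⇒ 4.* Let $D$ be defined over $M$. By Proposition 4(a), there is a type $q$ containing $D$ all of whose translates are invariant over some small $N\supseteq M$.

Suppose $gD$ forks over $M$. Then it is covered by finitely many formulas $\psi_i(x,b_{i,0})$, where each sequence $(b_{i,j})_{j<\omega}$ is $M$-indiscernible and each set $\{\psi_i(x,b_{i,j}):j<\omega\}$ is inconsistent.

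The type $\operatorname{tp}(N/M)$ has a coheir over $M$ and all the $b_{i,j}$. So, after moving the pair $(q,N)$ by an automorphism over $M$, we may assume that $\operatorname{tp}(N/M(b_{i,j})_{i,j})$ is finitely satisfiable in $M$. Then $b_{i,j}\equiv_Nb_{i,0}$ for all $i,j$, since parameters from $N$ distinguishing them could be replaced by parameters from $M$.

The type $gq$ contains $gD$, hence some $\psi_i(x,b_{i,0})$. Being $N$-invariant, it contains $\psi_i(x,b_{i,j})$ for every $j$. This is a contradiction.

This proves that 1–5 are equivalent. Since $X$ is closed, a type is f-generic iff it lies in $X$. The assertion about types now follows from §4. ∎

We record two consequences. Every invariant measure is supported on $X$. Also, $X$ is the closure of the union of the minimal subflows.

## 6. Ergodic measures: proofs of C and D

An invariant measure $\mu$ is *ergodic* if every Borel set $Y$ satisfying $\mu(Y\mathbin\triangle gY)=0$ for all $g$ has measure $0$ or $1$. Equivalently, the only $G$-fixed vectors of $L^2(\mu)$ are the constants.

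**Lemma 6.** *Let $D\subseteq G$ be definable and let $\delta>0$. There is a neighbourhood $V$ of $1$ in $K$ such that $\mu(D\mathbin\triangle gD)<\delta$ whenever $\mu$ is invariant and $\pi(g)\in V$.*

*Proof.* Let $\Omega$ be the set of $g\in G$ with the following property: for some $k,n$ with $k/n<\delta$, there is a list of $n$ translates of $D\mathbin\triangle gD$ any $k$ of which have empty intersection. This is a countable union of definable sets, so $\pi(G\setminus\Omega)$ is closed.

If $g\in G^{00}$, then $[D\mathbin\triangle gD]$ misses $X$. So $D\mathbin\triangle gD$ $G$-divides by §5, and $g\in\Omega$. Hence $V=K\setminus\pi(G\setminus\Omega)$ is an open neighbourhood of $1$. It has the required property by (4). ∎

For a fixed $D$ and $\bar g\in G^n$, write $f_{\bar g}=\frac1n\sum_i\mathbf 1_{[g_iD]}$.

**Lemma 7.** *Let $\mu$ be ergodic, let $D$ be definable, and let $\varepsilon>0$. There are $n$ and $\bar g\in G^n$ such that $|f_{\bar g}-\mu(D)|\le2\varepsilon$ everywhere on $\operatorname{supp}\mu$.*

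*Proof.* The sets $\{g:gD\in p\}$, for $p\in S$, form a family of finite VC-dimension. By (F3), there is a single $n$ such that every finite convex combination of the functions $\mathbf 1_{[gD]}$ is uniformly within $\varepsilon$ of some $f_{\bar g}$ with $\bar g\in G^n$. For $\bar g\in G^n$, put
$$\beta(\bar g)=\mu\{p\in S:|f_{\bar g}(p)-\mu(D)|>2\varepsilon\}.$$

First, $\inf\beta=0$, by the usual proof of the mean ergodic theorem. The closed convex hull of the $\mathbf 1_{[gD]}$ in $L^2(\mu)$ has a unique element of least norm. That element is $G$-fixed, hence constant, and its integral is $\mu(D)$. So there are finite convex combinations $f$ for which $\mu\{|f-\mu(D)|>\varepsilon\}$ is arbitrarily small. Approximating them by functions $f_{\bar g}$ gives $\inf\beta=0$.

Second, the infimum is attained. For $\bar g,\bar g'\in G^n$ we have
$$|\beta(\bar g)-\beta(\bar g')|\le\sum_i\mu(g_iD\mathbin\triangle g'_iD)=\sum_i\mu(D\mathbin\triangle g_i^{-1}g'_iD).$$
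By Lemma 6, $\beta$ factors through a continuous function on the compact space $K^n$.

So $\beta(\bar g)=0$ for some $\bar g$. The set in the definition of $\beta(\bar g)$ is clopen and null, so it misses $\operatorname{supp}\mu$. ∎

**Proof of C.** Let $p\in X$. The map $\mathbf 1_{[D]}\mapsto\mathbf 1_{A_{D,p}}$ extends to a linear isometry $L^2(\mu_p)\to L^2(K,h)$, since clopen simple functions are dense by regularity. This isometry is $G$-equivariant and preserves constants. The only vectors of $L^2(K,h)$ fixed by all left translations are the constants. So $\mu_p$ is ergodic.

Now let $\mu$ be any ergodic measure, and let $\nu$ be an invariant measure supported on $\operatorname{supp}\mu$. Integrating the inequality of Lemma 7 against $\nu$ gives $|\nu(D)-\mu(D)|\le2\varepsilon$ for all $D$ and $\varepsilon$. So $\nu=\mu$.

Take any $p\in\operatorname{supp}\mu$. Then $p\in X$, and (3) gives
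$$\operatorname{supp}\mu_p\subseteq\overline{Gp}\subseteq\operatorname{supp}\mu.$$
Hence $\mu=\mu_p$ and $\overline{Gp}=\operatorname{supp}\mu$. As $p$ was arbitrary, $\operatorname{supp}\mu$ is minimal.

Finally, let $Y$ be a minimal subflow and $p\in Y$. Then $p\in X$ by Lemma 5, and $Y$ is the support of the ergodic measure $\mu_p$ by (3). By the above, $Y$ carries no other invariant measure. ∎

**Proof of D.** Each minimal subflow is the support of an invariant measure. So if the invariant measure is unique, the minimal subflow is unique.

Suppose there is only one minimal subflow. By §5 it equals $X$ and carries every invariant measure. By C, the invariant measure is unique. Moreover, $D$ is generic iff $[D]$ meets $X$, that is, iff $D$ is f-generic. So the types in $X$ are generic, and they are exactly the almost periodic types.

Finally, every neighbourhood of a generic type meets every minimal subflow. Such a type therefore lies in every minimal subflow, and so there is only one. ∎

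## 7. The Ellis group: proof of E

Fix a small model $M$. A set is *externally definable* in $M$ if it has the form $\varphi(M,c)$, with $c$ in an elementary extension. Let $\mathcal E=S_G(M^{\rm ext})$ be the space of ultrafilters on the externally definable subsets of $G(M)$. Equivalently, $\mathcal E$ is the closure of $G(M)$ in $S$.

We use the following standard facts, which underlie the statement of E [N].

- The action of the dense subset $G(M)$ extends to a semigroup operation on $\mathcal E$, and each map $s\mapsto st$ is continuous.
- The map $\pi:\mathcal E\to K$ is a continuous semigroup homomorphism.
- A minimal subflow $\mathcal M$ is a left ideal. For an idempotent $u\in\mathcal M$, the set $u\mathcal M$ is a group with identity $u$, and $\pi(u\mathcal M)=K$.

So only injectivity has to be proved.

**Lemma 8.** *There is $v\in\mathcal E$ with the following property. For each externally definable $D\subseteq G(M)$, there is a constructible $A\subseteq K$ such that*
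$$D\in gv\iff\pi(g)\in A\qquad\text{for all }g\in G(M).$$

*Proof.* Let $M^{\rm ext}$ be the expansion of $M$ by all externally definable sets. Take a monster model $\mathcal U'\succ M^{\rm ext}$ whose $L$-reduct is also a monster model, for example a suitable special model. Since $\mathcal E$, $K$ and definable amenability do not depend on the choice of monster, we may assume that this reduct is $\mathcal U$.

For $D=\varphi(M,c)\subseteq G(M)$, let $D'\subseteq G$ be the interpretation of its predicate in $\mathcal U'$. On any $n$ points of $M$, the set $D$ agrees with an instance of $\varphi$ having parameters in $M$. For each $n$ this is a first-order statement, so $D'$ also agrees with an instance of $\varphi$ on every finite set. Apply (F2) to the formula $\varphi(z^{-1}x,y)$. It follows that the translates of $D'$ have finite VC-dimension, and that none of them alternates infinitely often along an $L$-indiscernible sequence.

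By Proposition 4(a), choose an $L$-type $p\in X$ invariant over a small model $N$. We claim that any two extensions of $p$ to complete types of $\mathcal U'$ agree on each translate $gD'$. (This is the argument behind Simon's retraction onto finitely satisfiable types; see [S1, CPS].) If two extensions disagreed, choose $a_0,a_1,\dots$ realizing them alternately, each over $N$, $g$ and the preceding terms. In $L$ this is a Morley sequence of $p$, hence indiscernible. But $gD'$ would alternate along it forever.

Fix one extension $p'$. For $a\in G^{00}$, the type $ap'$ is another extension of $p$. By the claim, $D'\in gap'$ iff $D'\in gp'$ for every $g\in G$. Lemma 2 now shows that $A=\{\pi(g):D'\in gp'\}$ is constructible.

The map $D\mapsto D'$ preserves Boolean operations and translation by $G(M)$. So $v=\{D:D'\in p'\}$ is as required. ∎

**Proof of E.** As in [CS], the key point is that a constructible set has nowhere dense boundary.

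Take $v$ from Lemma 8, and let $D$ and $A$ be as in that lemma. Writing $s\in\mathcal E$ as a limit of elements of $G(M)$, we obtain
$$\text{if }\pi(s)\notin\partial A,\quad\text{then}\quad D\in sv\iff\pi(s)\in A.\tag{5}$$

Let $q\in u\mathcal M$ satisfy $\pi(q)=1$. We first show that $qv=uv$. Otherwise, choose $D$ with $D\in qv$ and $D\notin uv$, and let $A$ correspond to $D$. The set
$$Z=\{s\in\mathcal M:D\in sqv,\ D\notin suv\}$$
is open in $\mathcal M$ and contains $u$. Since $\pi(sq)=\pi(su)=\pi(s)$, (5) gives $\pi(Z)\subseteq\partial A$.

By minimality, finitely many $G(M)$-translates of $Z$ cover $\mathcal M$. So finitely many translates of the nowhere dense set $\partial A$ cover $K$, which is impossible. Thus $qv=uv$.

The element $w=uvu$ lies in the group $u\mathcal M$, and
$$qw=qvu=uvu=w.$$
Cancelling $w$ gives $q=u$. So $\pi:u\mathcal M\to K$ is injective, and hence an isomorphism. ∎
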